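\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\i}{{\rm i}}
\newcommand{\s}{{\rm S}}
\newcommand{\out}{{\rm out}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\T}{{\sf T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Unique steady states of quantum systems in infinite coherent reservoirs, at arbitrary coupling}
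\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $N$-level system exchanging energy with a massless Bose field in an infinite coherent state. The spectral density is super-Ohmic. We prove that under persistent illumination the system forgets its initial state if and only if its Hamiltonian and its coupling operator have no nontrivial common invariant subspace. In this case the outgoing radiation field generates all observables, and all normal states approach a single steady state. The coupling strength, the intensity and the frequencies of the light are arbitrary. No Fermi golden rule condition is imposed.

For finitely many coherent modes, this proves that the driven zero temperature spin-boson model has a unique, globally attracting, periodic or quasiperiodic state. For a continuum of modes with random phases, the result holds almost surely. The main step is a complex shift of time, which shows that a failure of uniqueness at one intensity would persist at all higher intensities.
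\end{abstract}

\section{Introduction}

An atom in a laser beam absorbs light and scatters it into the other modes of the radiation field. After some time it is expected to move in step with the beam, however it was prepared. This picture underlies the theories of resonance fluorescence \cite{Mollow} and of driven dissipative tunneling \cite{GH}. It is usually derived from a master equation. In this paper we derive it from the Hamiltonian dynamics, without a small parameter.

A beam which is never switched off has a positive density of photons and is not a vector in Fock space. Joye and Merkli \cite{JM} constructed the corresponding \emph{infinite coherent states}, for finitely many modes and for a continuum of modes with random phases. Their aim was to make non-thermal reservoirs available to the theory of open systems. They analyzed an $N$-level system whose coupling operator commutes with its Hamiltonian. That model is solvable, but its populations are constant. Absorption, emission and relaxation require an interaction which exchanges energy.

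For such interactions, the rigorous results known to us are perturbative or Markovian. Without the beam and at small coupling, De Roeck and Kupiainen \cite{DK} proved relaxation to the ground state under a Fermi golden rule condition, and asymptotic completeness followed \cite{DGK,FS}. Periodically forced systems weakly coupled to thermal fermionic reservoirs were studied by resonance methods in \cite{AF,BPMS,BP}. Periodic Lindblad equations are treated in \cite{MB}. At strong coupling, periodic states of the driven spin-boson model are computed by approximate or numerical methods \cite{MDH,MLS}, and convergence to a unique such state is taken as a hypothesis in \cite{MSSKP}. The difficulty is that there is no conserved energy, no equilibrium state and no thermal noise, and the number of scattered photons is expected to grow without bound.

\medskip
{\bf Outline of main results.} The system has Hamiltonian $H_\s$ and is coupled to the field by $G\otimes\Phi(g)$, as in \cite{JM}. We assume that only scalars commute with both $H_\s$ and $G$. This is clearly necessary for what follows.

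\medskip
{\bf (A) Loss of memory.} The outgoing fields act irreducibly, and any two normal states become locally indistinguishable (Theorem \ref{thm:main}). Thus all information about the initial state is carried away by the scattered light. The theorem applies to a large class of drives, which need not be periodic, stationary or bounded.

\medskip
{\bf (B) The steady state.} There is a unique attracting state. It is a continuous function of the incident classical field. For persistent drives the reduced density matrix approaches it at an explicit power rate (Theorem \ref{thm:steady}).

\medskip
{\bf (C) Finitely many modes.} The steady state is periodic or quasiperiodic, with the frequencies of the light (Theorem \ref{thm:modes}). Exact bistability and permanent subharmonic oscillations are excluded for all values of the parameters.

\medskip
{\bf (D) Random phases.} For every bounded mode density which couples to the system, however narrow or far from resonance, memory is lost almost surely. The state converges in distribution, and the limit does not depend on the distribution of the phases (Theorem \ref{thm:random}). This extends the phase uniformization of \cite{JM} from the free field to the interacting system.

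\medskip
The idea of the proof is as follows. Permanent memory is a projection commuting with the outgoing field, so it cannot be changed by conditioning on the emitted radiation. A shift of time into the complex plane, combined with a suitable conditioning, turns the drive $\kappa\cos\nu t$ into $\kappa\e^{y\nu}\cos\nu t$. If this is done in a time window, the error is $O(y)$ \emph{uniformly in the length of the window}. It follows that memory at one intensity implies memory at all higher intensities. At very high intensity the dynamics becomes solvable, and the emission of hard photons acts on the system by matrices which generate the full matrix algebra. This is incompatible with memory.

We use the standard replacement of a coherent state by a classical drive \cite{Mollow}, asymptotic fields \cite{HK}, and the influence functional \cite{FV}. The use of integrable correlations across a cut in time is in the spirit of \cite{DK}. Complexifying the phase of a drive is reminiscent of Herman's method for cocycles \cite{Herman}.

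\section{Setup and main results}

\subsection{The model}

Let $\mathcal F$ be the symmetric Fock space over $\mathfrak h=L^2(\R^d,\d k)$, with vacuum $\Omega$ and vacuum projection $P_\Omega$. Put $\Phi(f)=(a^*(f)+a(f))/\sqrt2$ and $W(f)=\e^{\i\Phi(f)}$. Let $\varepsilon(k)=|k|$, $f_t=\e^{\i t\varepsilon}f$ and $H_{\rm R}=\d\Gamma(\varepsilon)$. On $\mathcal H=\C^N\otimes\mathcal F$ consider
\[
H=H_\s+H_{\rm R}+G\otimes\Phi(g),
\]
where $H_\s,G\in M_N$ are Hermitian matrices. The coupling constant is included in $g\in\mathfrak h$. The correlation function $C$ and the spectral density $J$ are given by
\[
C(t)=\tfrac12\av{g_t,g}=\int_0^\infty\e^{-\i tu}J(u)\,\d u .
\]
We use two assumptions.
\begin{itemize}
\item[(A1)] $J(u)=u^{1+\gamma}j(u)$ with $\gamma>0$. The function $j$ is smooth on $[0,\infty)$ and positive on $(0,\infty)$. For some $\ell>0$, $j$ and all its derivatives are $O(\e^{-\ell u})$.
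\item[(A2)] Every matrix commuting with $H_\s$ and $G$ is a scalar.
\end{itemize}
Assumption (A1) is in force throughout. For $d=3$ it holds for $g(k)=\lambda|k|^p\e^{-|k|}$ with any $p>-1/2$ and $\lambda\neq0$, and then $\gamma=1+2p$. For $N=2$, (A2) means $[H_\s,G]\neq0$.

Our test function space is
\[
\cD=\{f\in\mathfrak h:\ \av{f,g_t}=O(t^{-2})\text{ as }|t|\to\infty\}.
\]
It contains $g$ and is invariant under $f\mapsto f_t$. It is dense, since it contains $\varphi(\varepsilon)g$ for $\varphi\in C_c^\infty(0,\infty)$ and the orthogonal complement of these vectors. Let $\mathfrak A$ be the $C^*$-algebra generated by the operators $B\otimes W(f)$ with $B\in M_N$, $f\in\cD$.

\subsection{Infinite coherent states and their drives}

An infinite coherent state has the expectation functional $\e^{-\|f\|^2/4}\e^{\i\Re\chi(f)}$, where $\chi$ is linear and in general unbounded. We call
\[
\xi(t)=\Re\chi(g_t)
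\]
its \emph{drive}. Let $U_\xi(t,s)$ be the propagator of $H+\xi(t)G$.

If $\Re\chi=\Im\av{\alpha,\cdot}$ with $\alpha\in\mathfrak h$, the coherent state is $W(\alpha)\Omega$, and $\e^{-\i tH}W(\alpha)=W(\alpha_{-t})U_\xi(t,0)$. For the initial density matrix $W(\alpha)\varrho W(\alpha)^*$, the expectation of $A=B\otimes W(f)$ at time $t$ is therefore
\begin{equation}\label{expect}
\e^{\i\Re\chi(f_t)}\Tr\big(\varrho(t)A\big),\qquad \varrho(t)=U_\xi(t,0)\,\varrho\,U_\xi(t,0)^* .
\end{equation}
This formula passes to the limit of unbounded $\chi$ and defines the dynamics there. The density matrix $\varrho$ then ranges over the normal states of the representation $W(f)\mapsto\e^{\i\Re\chi(f)}W(f)$. As the phase in \eqref{expect} is explicit, it remains to study $\varrho(t)$.

\medskip
\emph{Remark.} In \cite[Section 2.5.2]{JM} the classical field is frozen at its initial value $\xi(0)$. The free evolution $f\mapsto f_t$ makes it time dependent, and this is the dynamics studied here. For $[H_\s,G]=0$ it replaces $t\xi(0)$ by $\int_0^t\xi$ in the decoherence factor of \cite{JM}.

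\medskip
From now on a drive is any continuous function $\xi:\R\to\R$. Convergence of drives is locally uniform, and $\tau_r\xi=\xi(\cdot+r)$. The spectrum of $\xi$ is the support of its Fourier transform.
\begin{itemize}
\item $\xi$ is \emph{persistent} if it is bounded, its spectrum is a compact subset of $\R\setminus\{0\}$, and $\inf_r\int_r^{r+L}|\xi|>0$ for some $L$.
\item $\xi$ is \emph{effective at $\pm\infty$} if $\tau_{r_n}\xi$ converges to a persistent drive for some sequence $r_n\to\pm\infty$.
\end{itemize}
Every nonzero real trigonometric polynomial without constant term is persistent. By Bernstein's inequality the translates of a persistent drive have compact closure, and this closure consists of persistent drives. So a persistent drive is effective at both ends.

\subsection{Loss of memory and the steady state}

For $f\in\cD$ the outgoing Weyl operator is the norm limit
\begin{equation}\label{wout}
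W^\out_\xi(f)=\lim_{t\to\infty}U_\xi(t,0)^*W(f_{-t})U_\xi(t,0).
\end{equation}

\begin{thm}[Completeness and loss of memory]\label{thm:main}
Let $\xi$ be effective at $+\infty$. The following are equivalent.

{\bf(1)} Assumption {\rm(A2)} holds.

{\bf(2)} The operators $W^\out_\xi(f)$, $f\in\cD$, act irreducibly on $\mathcal H$.

{\bf(3)} For all density matrices $\varrho,\varrho'$ on $\mathcal H$ and all $A\in\mathfrak A$,
\[
\lim_{t\to\infty}\Tr\big((\varrho(t)-\varrho'(t))A\big)=0 .
\]
\end{thm}

\begin{thm}[Steady state]\label{thm:steady}
Assume {\rm(A2)} and let $\xi$ be effective at $-\infty$.

{\bf(1)} There is a state $\av{\cdot}_\xi$ on $\mathfrak A$ such that
\[
\lim_{n\to\infty}\Tr\big(\varrho\,U_{\xi_n}(0,s_n)^*A\,U_{\xi_n}(0,s_n)\big)=\av{A}_\xi
\]
for every density matrix $\varrho$, every $A\in\mathfrak A$, and all sequences $s_n\to-\infty$, $\xi_n\to\xi$. In particular, $\av A_\xi$ is continuous on the set of drives effective at $-\infty$.

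{\bf(2)} If $\xi$ is also effective at $+\infty$, then for all such $\varrho$ and $A$,
\[
\lim_{t\to\infty}\big(\Tr(\varrho(t)A)-\av A_{\tau_t\xi}\big)=0 .
\]

{\bf(3)} If $\xi$ is persistent, there is a constant $c$ such that for every density matrix of the form $\varrho=\varrho_\s\otimes P_\Omega$ and every $B\in M_N$,
\[
\big|\Tr(\varrho(t)B)-\av B_{\tau_t\xi}\big|\le c\,\|B\|\,(1+t)^{-\gamma},\qquad t\ge0 .
\]
\end{thm}

\subsection{Finitely many modes}

Take modes $k_1,\dots,k_m\neq0$ at which $g$ is continuous, with densities $\rho_j$ and phases $\theta=(\theta_1,\dots,\theta_m)$. The infinite coherent state of \cite{JM} has $\chi(f)=\sum_j\sqrt{2\rho_j}\,\e^{-\i\theta_j}f(k_j)$, where we absorb powers of $2\pi$ into the densities. Its drive is
\[
\xi_\theta(t)=\sum_{j=1}^m\sqrt{2\rho_j}\,\Re\big(\e^{\i(t|k_j|-\theta_j)}g(k_j)\big).
\]

\begin{thm}[Periodic and quasiperiodic states]\label{thm:modes}
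Assume {\rm(A2)}. For $A\in\mathfrak A$, the function $F_A(\theta)=\av A_{\xi_\theta}$ is defined and continuous on the set of phases for which $\xi_\theta\not\equiv0$. For every such $\theta$ and every density matrix $\varrho$,
\[
\Tr(\varrho(t)A)-F_A(\theta_1-t|k_1|,\dots,\theta_m-t|k_m|)\longrightarrow0,\qquad t\to\infty .
\]
For $\varrho=\varrho_\s\otimes P_\Omega$ and $A\in M_N$ the difference is $O(t^{-\gamma})$. If $\xi_\theta$ has period $T$, so does the asymptotic motion.
\end{thm}

For example, the driven spin-boson Hamiltonian
\[
\Delta\sigma_x+(b+\kappa\cos\nu t)\sigma_z+H_{\rm R}+\lambda\sigma_z\otimes\Phi(g)
\]
has a unique attracting periodic state for all real $b$ and all nonzero real $\Delta,\kappa,\nu,\lambda$.

\subsection{Random phases}

Let $\rho(k)\geq0$ be a bounded mode density and let $\mu$ be a phase distribution with $\widehat\mu(1)=0$. In the random phase state of \cite{JM}, the variables $\Re\chi_\omega(f)$ form a centered Gaussian family, real linear in $f$, with variance
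\begin{equation}\label{var}
\int\rho(k)\Big(|f(k)|^2+\Re\{\widehat\mu(2)f(k)^2\}\Big)\d k .
\end{equation}
By (A1), the drive $\xi_\omega$ has a version with smooth paths.

\begin{thm}[Random phases]\label{thm:random}
Assume {\rm(A2)} and $\int\rho|g|^2>0$.

{\bf(1)} Almost surely $\xi_\omega$ is effective at both ends. Hence, almost surely, the outgoing fields act irreducibly and every normal state is attracted to the steady state.

{\bf(2)} For every $\varrho$ and $A=B\otimes W(f)$ with $f\in\cD$, the random variable \eqref{expect} converges in distribution as $t\to\infty$. The limit is $\e^{\i\Re\chi_\omega(f)}\av A_{\xi_\omega}$, taken with uniformly distributed phases. In particular, the phase averaged state converges to a limit independent of $\varrho$ and $\mu$.
\end{thm}

\emph{Remark.} The proofs use $\gamma>0$ in an essential way, so the Ohmic case is not covered. They also use that there is a single coupling operator. The constant in Theorem \ref{thm:steady}(3) comes from compactness and is not explicit.

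\section{Proofs}

The letter $c$ denotes constants which may change from line to line, and $\av t=1+|t|$. We use the following standard estimate. If $a\ge0$ and $\varphi$ is smooth on $[0,\infty)$ and decays exponentially together with its derivatives, then $\int_0^\infty\e^{\i tu}u^a\varphi(u)\d u=O(\av t^{-1-a})$. In particular, $C$ extends analytically to a strip, and
\begin{equation}\label{Cdecay}
|C(t+\i v)|+|C'(t+\i v)|\le c\av t^{-2-\gamma},\qquad|v|\le\ell/2 .
\end{equation}

\subsection{Outgoing fields}

For locally integrable $K:\R\to M_N$, let $U_K(t,s)$ be the propagator of $K(t)+H_{\rm R}+G\otimes\Phi(g)$, defined by its Dyson series in $K$. A subscript $\xi$ stands for $K=H_\s+\xi G$. We allow non-Hermitian $K$, and then $\|U_K(t,s)\|\le\exp\int_s^t\|\Im K\|$. Since $W(f)^*\Phi(g_t)W(f)=\Phi(g_t)+\xi_f(t)$ with $\xi_f(t)=\Im\av{f,g_t}$, we have
\begin{equation}\label{displace}
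U_K(t,s)W(f_{-s})=W(f_{-t})U_{K+\xi_fG}(t,s).
\end{equation}

Let $K$ be Hermitian. For complex $h\in L^1$ put
\[
T_K(h)=\lim_{t\to\infty}U_K(t,0)^*U_{K+hG}(t,0).
\]
This is the time ordered exponential of $-\i\int_0^\infty h(t)U_K(t,0)^*GU_K(t,0)\d t$, and it is entire in $h$. By \eqref{displace}, the limit \eqref{wout} exists with $K$ in place of $\xi$, and the error at time $t$ is at most $\|G\|\int_t^\infty|\xi_f|$. Moreover,
\begin{equation}\label{lsz}
W^\out_K(f)^*\,T_K(h)\,W(f)=T_K(h+\xi_f).
\end{equation}
In particular $W^\out_K$ is a regular representation of the Weyl relations. Let $\M_K$ be its commutant. We say that $K$ \emph{has memory} if $\M_K\neq\C$. If $X\in\M_K$, the definitions give
\[
X^{(r)}:=U_K(r,0)XU_K(r,0)^*\in\M_{\tau_rK},\qquad T_K(h)^*XT_K(h)\in\M_{K+hG}\quad(h\text{ real}).
\]

Write $K_n\rightharpoonup K$ for weak-$*$ convergence in $L^\infty$ on every bounded interval. It implies $U_{K_n}(t,s)\to U_K(t,s)$ strongly. Indeed, each Dyson term applied to a vector is an integral of continuous vector valued functions against products of matrix elements of $K_n$ in distinct time variables, and these products converge weak-$*$.

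\begin{lem}\label{lem:closed}
Let $K_n\rightharpoonup K$ be Hermitian and let $X_n$ be a bounded sequence. Suppose that $X_n\in\M_{K_n}$, or that $X_n=U_{K_n}(t_n,0)^*Y_nU_{K_n}(t_n,0)$ with $t_n\to\infty$ and $\|[Y_n,W(f_{-t_n})]\|\to0$ for all $f\in\cD$. Then every weak limit point of $X_n$ belongs to $\M_K$.
\end{lem}

\begin{proof}
The convergence in \eqref{wout} is uniform in $K$. Hence the unitaries $W^\out_{K_n}(f)$ converge strongly to $W^\out_K(f)$, and in both cases $\|[X_n,W^\out_{K_n}(f)]\|\to0$.
\end{proof}

By the Riemann--Lebesgue lemma, one may take $Y_n=A\in\mathfrak A$.

\subsection{The influence functional}

We need a notation for time ordered correlations. The commuting symbols $A^+(t)$ and $A^-(t)$ stand for multiplication of the density matrix by $A\in M_N$ at time $t$, from the left and from the right respectively. A \emph{functional} is a power series in these symbols with integrable kernels. Precisely, let $\F$ be the commutative Banach algebra of series $F=\sum_{n\ge0}F_n$, where $F_n$ lies in the $n$-th symmetric projective tensor power of $L^1(\R\times\{+,-\};M_N)$, with $\|F\|=\sum\|F_n\|$. We write $F_{[r]}$ for $F$ with all insertions delayed by $r$.

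Let $a<b$. Define the map $\T_a^b[F]$ on $M_N$ by discarding all monomials with a time outside $[a,b]$ and performing the multiplications in chronological order. For Hermitian $K$, define the map $\cU_K(b,a;F)$ on the trace class of $\mathcal H$ in the same way, but with the evolution $\varrho\mapsto U_K\varrho U_K^*$ running from $a$ to $b$ between the insertions. By unitarity,
\begin{equation}\label{unit}
\|\cU_K(b,a;F)\|\le\|F\| .
\end{equation}
For real $h\in L^1$, the Dyson series gives
\begin{equation}\label{Dh}
\cU_{K+hG}(b,a;F)=\cU_K(b,a;D(h)F),\qquad D(h)=\exp\Big(-\i\int h(t)\big(G^+(t)-G^-(t)\big)\d t\Big).
\end{equation}
We also use matrix valued functionals $\sum_iB_i\otimes F_i$, with the projective norm. Under a trace, the matrices $B_i$ are applied at the final time.

The Feynman--Vernon formula \cite{FV} reads
\begin{equation}\label{FV}
\Tr_{\rm R}\cU_K(b,a;F)(\varrho_\s\otimes P_\Omega)=\T_a^b[F\e^{S_K}]\varrho_\s ,
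\end{equation}
where
\begin{align}
S_K={}&-\i\int\big(K^+(t)-K^-(t)\big)\d t+\iint C(t-s)G^-(t)G^+(s)\,\d t\,\d s\notag\\
&-\iint_{t>s}\Big(C(t-s)G^+(t)G^+(s)+C(s-t)G^-(t)G^-(s)\Big)\d t\,\d s .\label{action}
\end{align}
Only the restriction of $S_K$ to $[a,b]$ enters, and it belongs to $\F$.

We recall the derivation, which we need again below. Expand in $K$ and insert the spectral projections of $G$ between consecutive matrices. Each term comes with two piecewise constant paths $x^\pm(t)$ of eigenvalues of $G$, and $G^\pm(t)$ acts on it as the number $x^\pm(t)$. Put ${\sf e}(f)=\exp(\i a^*(f)/\sqrt2)\Omega$. Along a path $x$, the vacuum evolves into
\begin{equation}\label{path}
\exp\Big(-\iint_{t>s}C(t-s)x(t)x(s)\Big)\,{\sf e}(f[x]),\qquad f[x]=-\int_a^bx(s)g_{s-b}\,\d s .
\end{equation}
Since $\av{{\sf e}(f[x^-]),{\sf e}(f[x^+])}=\exp\iint C(t-s)x^-(t)x^+(s)$, we obtain \eqref{FV}. All the series converge absolutely.

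\subsection{A compactness lemma}

Late time states are not known to form a compact family of density matrices. We show that they nevertheless behave like one on the observables relevant to us. Fix $f^0\in\cD$ and put
\[
|f|_*=2\|G\|\int_0^\infty|\av{f,g_t}|\,\d t+\sup_{t\ge0}|\av{f,f^0_t}|,\qquad f\in\cD .
\]
Then $|f_{-b}|_*\to0$ as $b\to\infty$, and $\int_{-\infty}^0|g_s|_*\d s<\infty$ by \eqref{Cdecay}. Let $\Delta_fX=W(f)^*XW(f)-X$. Let $\cL_M$ be the set of $X\in\mathcal B(\mathcal H)$ such that
\[
\|\Delta_{f^1}\cdots\Delta_{f^n}X\|\le M|f^1|_*\cdots|f^n|_*\qquad\text{for all }n\ge0,\ f^i\in\cD .
\]
This set is convex, and it is compact and metrizable in the weak operator topology.

Here are the examples we need. Let $V_i$, $i=1,2$, be a propagator $U_{K_i}(t,0)$ with finitely many matrices inserted at intermediate times. Let $Y$ be either $B\otimes W(f^0)$ or an element of some $\M_K$. Then
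\begin{equation}\label{examples}
V_1^*YV_2\in\cL_M ,
\end{equation}
where $M$ is the product of $\|Y\|$, the norms of the inserted matrices, and $\exp\int_0^t(\|\Im K_1\|+\|\Im K_2\|)$. Indeed, by \eqref{displace}, conjugation with $W(f)$ adds the Hermitian term $\xi_fG$ to $K_i$ and conjugates $Y$ with $W(f_{-t})$. This multiplies $B\otimes W(f^0)$ by $\e^{\i\Im\av{f,f^0_t}}$. By \eqref{lsz}, it turns $Y\in\M_K$ into $T_K(\tau_t\xi_f)^*YT_K(\tau_t\xi_f)$. So a derivative in the direction $f^i$ either acts on the phase or inserts $\xi_{f^i}(s)G$ at a time $s\geq0$ on one of the two sides. This bounds all derivatives uniformly in $f$, and hence the differences.

\begin{lem}\label{lem:loc}
There is a linear map $X\mapsto\widehat X$ from $\bigcup_M\cL_M$ to the matrix valued functionals supported at negative times, with $\widehat1=1$ and the following properties. In {\rm(b)} and {\rm(c)}, $K$ is Hermitian and $X\in\cL_M$.

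{\rm(a)} On $\cL_M$ the map is continuous from the weak topology to the norm topology, and $\|\widehat X\|\le cM$.

{\rm(b)} If $\varrho=\varrho_\s\otimes W(f)P_\Omega W(f)^*$ with $f\in\cD$, then
\[
\Big|\Tr X\,\cU_K(b,0;F)\varrho-\Tr\T_0^b\big[\widehat X_{[b]}D(\xi_f)F\e^{S_K}\big]\varrho_\s\Big|\le M|f_{-b}|_*\|F\|\,\|\varrho_\s\|_1 .
\]

{\rm(c)} For every density matrix $\varrho$ there is a function $\epsilon$, independent of $K$ and $X$, with $\epsilon(t)\to0$ as $t\to\infty$, such that
\[
|\Tr XU_K(b,a)\varrho\,U_K(b,a)^*|\le\|\widehat X\|+M\epsilon(b-a).
\]
\end{lem}

\begin{proof}
The matrix valued Wick symbol $X(f',f)=\av{{\sf e}(f'),X{\sf e}(f)}/\av{{\sf e}(f'),{\sf e}(f)}$ is entire in $f$ and anti-entire in $f'$. On the diagonal it equals $\av{\Omega,W(f)^*XW(f)\Omega}$. Its Taylor coefficients are Wirtinger derivatives of this diagonal function. Since $|\i f|_*=|f|_*$, a derivative of order $n$ in the directions $f^1,\dots,f^n$ is bounded by $M\prod|f^i|_*$.

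Define $\widehat X$ by substituting
\[
f=-\int_{-\infty}^0G^+(s)g_s\,\d s,\qquad f'=-\int_{-\infty}^0G^-(s)g_s\,\d s
\]
into the Taylor series. The kernel of bidegree $(m,n)$ is bounded by $\frac M{m!n!}\prod_{i=1}^{m+n}\|G\||g_{s_i}|_*$, which is integrable and summable. At fixed times the kernel is a finite linear combination of matrix elements of $X$. Dominated convergence gives (a).

For $f=0$, (b) follows from \eqref{path} exactly as \eqref{FV} does. For general $f$, use \eqref{displace} and \eqref{Dh} to move $W(f)$ to the final time, and then use $\|\Delta_{f_{-b}}X\|\le M|f_{-b}|_*$.

By the same identities and \eqref{FV}, the second trace in (b) equals $\Tr\cU_K(b,0;\widehat X_{[b]}F)\varrho$. Thus
\[
\Tr X\,\cU_K(b,0;1)\varrho-\Tr\cU_K(b,0;\widehat X_{[b]})\varrho\longrightarrow0\qquad(b\to\infty),
\]
uniformly in $K$ and $X\in\cL_1$. The operators $\varrho$ in (b) span a dense subspace of the trace class, because a bounded operator is determined by its diagonal Wick symbol. So the convergence holds for every $\varrho$, and \eqref{unit} gives (c).
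\end{proof}

Let $\mathfrak S$ be the set of states $\sigma$ on $\mathcal B(\mathcal H)$, not necessarily normal, such that $|\sigma(X)|\le\|\widehat X\|$ for all $X\in\bigcup_M\cL_M$. Let $\sigma_n$ be a sequence in $\mathfrak S$, or a sequence $U_{K_n}(b_n,a_n)\varrho U_{K_n}(b_n,a_n)^*$ with $b_n-a_n\to\infty$. By Lemma \ref{lem:loc}, its weak-$*$ cluster points lie in $\mathfrak S$, and
\begin{equation}\label{joint}
X_n\to X\text{ weakly in }\cL_M\quad\Longrightarrow\quad\sigma_n(X_n-X)\to0 .
\end{equation}

\subsection{Emission does not change the memory}

Let $H^1_+$ be the space of integrable functions with spectrum in $[0,\infty)$. The functions $\int\e^{\i tu}\varphi(u)\d u$ with $\varphi\in C_c^\infty(0,\infty)$ are dense in it. Let $\mathfrak E\subset\F$ be the closed unital algebra generated by $\int h(t)G^+(t)\d t$ and $\int\overline{h(t)}G^-(t)\d t$, with $h\in H^1_+$.

Let $Q\in\M_\xi$ be a projection and let $\psi$ be a unit vector with $Q\psi=0$. Define
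\begin{equation}\label{Lambda}
\Lambda(F)=\lim_{b\to\infty}\Tr Q^{(b)}\,\cU_\xi(b,0;F)|\psi\rangle\langle\psi| .
\end{equation}
The limit exists and $|\Lambda(F)|\le\|F\|$. On a monomial, $\Lambda$ is $\av{\psi,Y^-QY^+\psi}$, where $Y^+$ is the time ordered product of the Heisenberg operators of the left insertions, and $Y^-$ is the anti-time ordered product for the right insertions.

\begin{lem}\label{lem:emission}
As $r\to\infty$, $\Lambda(F_{[r]})\to0$ uniformly for $F$ in compact subsets of $\mathfrak E$. In particular, $\|QT_\xi(h(\cdot-r))\psi\|\to0$ for $h\in H^1_+$.
\end{lem}

\begin{proof}
Since $J>0$, the functions $h(t)=\av{f,g_t}/\sqrt2$ with $0\neq f\in\cD$ are dense in $H_+^1$. Fix one and put $Y_n=\partial_z^nT_\xi(zh(\cdot-r))|_{z=0}$. Then $\|Y_n\|\le(\|G\|\|h\|_1)^n$. By polarization, density and the bound on $\Lambda$, it suffices to prove $QY_n\psi\to0$.

Let $a_\out$ be the annihilation operator of $f_r$ in the representation $W_\xi^\out$. Differentiate \eqref{lsz} in the directions $f_r$ and $\i f_r$, and use $\xi_f+\i\xi_{\i f}=-\i\sqrt2h$. On the domain of $a(f_r)$ this gives
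\[
a_\out Y_n=Y_na(f_r)+Y_{n+1}.
\]
Let $\Pi_r$ be the projection onto $\ker a(f_r)$. Then $a_\out^n\Pi_r=Y_n\Pi_r$ for all $n$. By normal ordering, $\|(a_\out^*)^na_\out^n\Pi_r\|$ is bounded uniformly in $r$. Since $Q$ commutes with the outgoing fields,
\[
\|QY_n\Pi_r\psi\|^2=\av{Q\Pi_r\psi,(a_\out^*)^na_\out^n\Pi_r\psi}\le c\|Q\Pi_r\psi\| .
\]
Finally $f_r\to0$ weakly, so $\Pi_r\psi\to\psi$.
\end{proof}

Memory passes to limit points of the drive in the following precise form.

\begin{lem}\label{lem:limit}
Let $Q\in\M_\xi$ be a projection, and let $\psi,\psi'$ be unit vectors with $Q\psi=0$, $Q\psi'=\psi'$. Suppose $\tau_{r_n}\xi\to\xi_*$ with $r_n\to\infty$. There are $Q_*\in\M_{\xi_*}$ with $0\le Q_*\le1$, and $\sigma,\sigma'\in\mathfrak S$, such that for all $h\in L^1$ supported in $[0,\infty)$,
\begin{equation}\label{limit}
\sigma\big(T_{\xi_*}(h)^*Q_*T_{\xi_*}(h)\big)\le\limsup_n\|QT_\xi(h(\cdot-r_n))\psi\|^2 .
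\end{equation}
The same holds with $\sigma',\psi',1-Q_*,1-Q$ in place of $\sigma,\psi,Q_*,Q$. In particular $\sigma(Q_*)=0$ and $\sigma'(Q_*)=1$, so $\xi_*$ has memory.
\end{lem}

\begin{proof}
Pass to a subsequence on which $Q^{(r_n)}\to Q_*$ weakly. By Lemma \ref{lem:closed}, $Q_*\in\M_{\xi_*}$. Let $\sigma,\sigma'$ be cluster points of the vector states of $U_\xi(r_n,0)\psi$ and $U_\xi(r_n,0)\psi'$. The squared norm in \eqref{limit} is the expectation of $T_n^*Q^{(r_n)}T_n$ in the first of these vectors, where $T_n=T_{\tau_{r_n}\xi}(h)$. Now $T_n\to T_{\xi_*}(h)$ strongly, and the operators $T_n^*Q^{(r_n)}T_n$ lie in a fixed $\cL_M$ by \eqref{examples}. Apply \eqref{joint}.
\end{proof}

\subsection{Memory survives an increase of the intensity}

Fix $0<\nu_0<\nu_1$. Let $\mathfrak B$ be the set of bounded drives with spectrum in $\{\nu_0\le|u|\le\nu_1\}$. They extend to entire functions which are bounded on horizontal strips. For $\xi\in\mathfrak B$ and $y\geq0$, define $\xi^y\in\mathfrak B$ by multiplying the Fourier transform of $\xi$ by $\e^{y|u|}$. On $\mathfrak B$ this operation is convolution with a Schwartz function.

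The next result is the core of the proof. It says that the memory survives with probability at least $3/4$ when $\xi$ is replaced by $\xi^y$ during an arbitrarily long time.

\begin{prop}\label{prop:amplify}
For every $\kappa$ there is $y_0>0$ with the following property. Let $\xi\in\mathfrak B$ with $\|\xi\|_\infty\le\kappa$, let $Q\in\M_\xi$ be a projection, and let $\psi$ be a unit vector with $Q\psi=0$. Then for all $0<y\le y_0$ and all $L\geq1$,
\[
\limsup_{r\to\infty}\big\|QT_\xi\big(1_{[r,r+L]}(\xi^y-\xi)\big)\psi\big\|^2\le\tfrac14 .
\]
\end{prop}

\begin{proof}
Put $I=[r,r+L]$, $\zeta=1_I(\xi^y-\xi)$, $S=S_\xi$ and $w_0=\min(\ell/16,1/4)$. Assume $y<w_0$ and $r>1$. Let $I'$ be the set of points at distance at least $1$ from $I$. Choose a smooth $\eta$ with $0\le\eta\le1$ and $|\eta'|\le2$, equal to $1$ on $I$ and to $0$ on $I'$. For $w=(w_+,w_-)$ with $|w_\pm|<w_0$, put
\[
z_\pm(t)=t+w_\pm\eta(t).
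\]

\emph{Step 1: a real change of time.} For real $w$ the maps $z_\pm$ are increasing diffeomorphisms. Define $F^w$ by replacing, in the kernels of $F$, the time $t$ of each $\pm$ insertion by $z_\pm(t)$, and multiplying by $z_\pm'(t)$. This is an isometric automorphism of $\F$. It preserves the order of the left insertions and the order of the right insertions, and left and right multiplications commute. Hence $\T_0^b[F^w]=\T_0^b[F]$ for $b>r+L+1$. By \eqref{Cdecay}, $S^w-S$ belongs to $\F$, with norm bounded uniformly in $r$. We claim that, for fixed $L$,
\begin{equation}\label{ward}
\lim_{r\to\infty}\ \sup_{\|F\|\le1}\big|\Lambda(F^w\e^{S^w-S})-\Lambda(F)\big|=0 .
\end{equation}

The claim is linear in the initial operator $|\psi\rangle\langle\psi|$ of \eqref{Lambda}. By density, we may replace this operator by $\varrho_\s\otimes W(f)P_\Omega W(f)^*$ with $f\in\cD$. Then Lemma \ref{lem:loc}(b) gives
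\[
\Lambda(F)=\lim_{b\to\infty}\Tr\T_0^b\big[E_b\,D(\xi_f)F\e^S\big]\varrho_\s,\qquad E_b=\big(\widehat{Q^{(b)}}\big)_{[b]} .
\]
Apply the change of time to the whole expression in brackets. By Lemma \ref{lem:loc}(a), the functionals $\widehat{Q^{(b)}}$ lie in a compact set. They are therefore uniformly approximated by functionals supported in a bounded interval, and so $\|E_b^w-E_b\|\to0$ as $b\to\infty$. Also $\|D(\xi_f)^w-D(\xi_f)\|\to0$ as $r\to\infty$, because $\xi_f\in L^1$. By \eqref{FV} and \eqref{unit}, both errors may be dropped. This proves \eqref{ward}.

\emph{Step 2: a complex change of time.} Choose $\varphi\in C_c^\infty(0,\infty)$ equal to $1$ near $[\nu_0,\nu_1]$, and define
\begin{align*}
m(t)&=\frac1{2\pi}\int_0^\infty\e^{\i tu}(\e^{2yu}-1)\varphi(u)\,\d u,\\
\alpha(t)&=\frac1{2\pi}\int_0^\infty\e^{\i tu}u^{\gamma/2}(\e^{2yu}-1)j(u)\e^{\ell u/2}\,\d u,\qquad
\beta(t)=\int_0^\infty\e^{\i tu}u^{1+\gamma/2}\e^{-\ell u/2}\,\d u .
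\end{align*}
These functions belong to $H_+^1$. Since $\e^{2yu}-1=2yu\int_0^1\e^{2yux}\d x$, we have
\begin{equation}\label{mab}
|m(t+\i v)|+|\alpha(t+\i v)|+y|\beta(t+\i v)|\le cy\av t^{-2-\gamma/2},\qquad|v|\le w_0 .
\end{equation}
They are chosen so that, by Fourier transformation,
\begin{align}
(\xi+m*\xi)(t+\i y)&=\xi^y(t),\label{id1}\\
C(t-s-2\i y)+\int_\R\alpha(x-t+\i y)\beta(s-x+\i y)\,\d x&=C(t-s).\label{id2}
\end{align}
Put $h=m*(1_I\xi)$, $q(t,s)=\int_I\alpha(x-t)\beta(s-x)\d x$, and
\[
Z=-\i\int h(t)G^+(t)\,\d t+\i\int\overline{h(t)}G^-(t)\,\d t+\iint q(t,s)G^-(t)G^+(s)\,\d t\,\d s .
\]
Then $Z\in\mathfrak E$. For fixed $L$ and $y$, the functionals $Z_{[-r]}$ lie in a compact subset of $\mathfrak E$, since the translates of $\xi$ are relatively compact. Lemma \ref{lem:emission} gives $\Lambda(\e^Z)\to0$. By \eqref{ward},
\begin{equation}\label{vanish}
\lim_{r\to\infty}\Lambda\big(\e^{(S+Z)^w-S}\big)=0
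\end{equation}
for real $w$.

The kernels of $(S+Z)^w-S$ extend analytically to the polydisc $|w_\pm|<w_0$. Here the constraint $t>s$ in \eqref{action} is left unchanged, and $\overline{h(t)}$ is continued as $\overline{h(\bar z)}$. By \eqref{Cdecay} and \eqref{mab} the kernels have integrable majorants. We obtain an analytic $\F$-valued function, bounded uniformly in $r$ for fixed $L$. By Vitali's theorem, \eqref{vanish} holds in the whole polydisc. From now on, $w=(\i y,-\i y)$.

\emph{Step 3: the error comes only from the ends of the window.} Let $R=(S+Z)^w-S_{\xi+\zeta}$. We show that
\begin{equation}\label{Rbound}
\|R\|\le cy,\qquad\text{with $c$ independent of $r$ and $L$.}
\end{equation}

The linear $+$ kernel of $R$ is $-\i$ times
\[
(z_+'-1)H_\s+\big[(\xi+h)(z_+)z_+'-\xi-\zeta\big]G,
\]
and the linear $-$ kernel is its adjoint. On the two unit intervals between $I$ and $I'$ this expression is $O(y)$. On $I'$ it is $h(t)G$. On $I$ it is $-(m*(1_{I^c}\xi))(t+\i y)G$, by \eqref{id1}. In the last two cases, $t$ and the integration variable of the convolution lie on opposite sides of an endpoint of $I$. So the integral over $t$ is at most $\kappa\|G\|\int|t|\,|m(t+\i v)|\d t\le cy$, with $v=0$ or $v=y$.

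For the quadratic terms, first consider the pairs $(t,s)$ outside $(I\times I)\cup(I'\times I')$. Those with a given difference $t-s$ form a set of length at most $c\av{t-s}$. On these pairs all three quadratic kernels of $R$ are bounded by $cy\av{t-s}^{-2-\gamma/2}$, by \eqref{Cdecay}, \eqref{mab} and the mean value theorem. They contribute $O(y)$.

On $I\times I$ and $I'\times I'$ the $++$ and $--$ kernels vanish, because $z_\pm(t)-z_\pm(s)=t-s$ and $z'_\pm=1$. The mixed kernel is $q(t,s)$ on $I'\times I'$. By \eqref{id2}, on $I\times I$ it is
\[
-\int_{I^c}\alpha(x-t+\i y)\beta(s-x+\i y)\,\d x .
\]
In both cases $x$ and $t$ lie on opposite sides of an endpoint of $I$. Integrating first over $s$, we get at most $\|\beta(\cdot+\i v)\|_1\int|t|\,|\alpha(t+\i v)|\d t\le cy$. This proves \eqref{Rbound}.

\emph{Step 4: conclusion.} Put $\Lambda'(F)=\Lambda(D(\zeta)F)$. Since $\zeta$ is real, \eqref{Dh} and \eqref{unit} give $|\Lambda'(F)|\le\|F\|$. Also $\Lambda'(1)=\|QT_\xi(\zeta)\psi\|^2$. Relation \eqref{vanish} says that $\Lambda'(\e^R)\to0$. Therefore $\limsup_r\Lambda'(1)\le\e^{cy}-1$, which is at most $1/4$ for small $y$.
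\end{proof}

\begin{prop}\label{prop:step}
Let $\xi\in\mathfrak B$ have memory, let $\|\xi\|_\infty\le\kappa$, and suppose $\tau_{r_n}\xi\to\xi_*$ with $r_n\to\infty$. Then $\xi_*^y$ has memory for $0<y\le y_0(\kappa)$.
\end{prop}

\begin{proof}
Take a nontrivial projection $Q\in\M_\xi$, and take $Q_*,\sigma,\sigma'$ from Lemma \ref{lem:limit}. Put $\zeta_L=1_{[0,L]}(\xi_*^y-\xi_*)$ and
\[
X_L=T_{\xi_*}(\zeta_L)^*Q_*T_{\xi_*}(\zeta_L)\in\M_{\xi_*+\zeta_L}\cap\cL_1 .
\]
We have $1_{[0,L]}\tau_{r_n}(\xi^y-\xi)\to\zeta_L$ in $L^1$. So \eqref{limit} and Proposition \ref{prop:amplify}, applied to $Q$ and to $1-Q$, give $\sigma(X_L)\le1/4$ and $\sigma'(X_L)\geq3/4$. Let $X$ be a weak limit point of $X_L$ as $L\to\infty$. Only positive times enter $\M_K$, so $X\in\M_{\xi_*^y}$ by Lemma \ref{lem:closed}. By \eqref{joint}, $X$ satisfies the same two inequalities. It is therefore not a scalar.
\end{proof}

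\subsection{Proof of Theorem \ref{thm:main}}

A non-scalar matrix commuting with $H_\s$ and $G$ is conserved, so (3) implies (1). If (2) holds, all weak limit points of $U_\xi(t,0)^*AU_\xi(t,0)$ are scalars by Lemma \ref{lem:closed}, and (3) follows. Assume now (A2), and suppose for a contradiction that $\xi$ has memory.

\medskip
\emph{Step 1: arbitrarily strong drives with memory.} By Lemma \ref{lem:limit}, some persistent drive has memory, and so do all its limit points at $+\infty$. These form a nonempty compact translation invariant set which does not contain $0$. Let $\cX$ be a minimal nonempty compact invariant subset of it. Then $\cX\subset\mathfrak B$ for suitable $\nu_0,\nu_1$. The sets $\cX^y=\{\xi^y:\xi\in\cX\}$ are also minimal. In a minimal set every element is a limit point at $+\infty$ of every element. In particular, all elements of $\cX^y$ have the same spectrum and the same supremum norm $\kappa_y$. Since $\kappa_y$ is bounded on bounded intervals, finitely many applications of Proposition \ref{prop:step} show that every element of every $\cX^y$, $y\geq0$, has memory.

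Let $\nu>0$ be the largest point of the common spectrum. If $\varphi\in C_c^\infty(u_1,u_2)$, the inverse Fourier transforms of $\e^{yu}\varphi$ and $\e^{-yu}\varphi$ have $L^1$ norms $O(\e^{yu_2})$ and $O(\e^{-yu_1})$. The second bound, with $\varphi$ supported near $\nu$, gives $\kappa_y\geq c_\epsilon\e^{y(\nu-\epsilon)}$ with $c_\epsilon>0$, for every $\epsilon>0$. The first bound then shows that every limit of elements of $\cX^y/\kappa_y$, as $y\to\infty$, has spectrum in $\{\pm\nu\}$.

Choose $\xi_n\in\cX^n$ with $|\xi_n(0)|=\kappa_n$. Along a subsequence, $\xi_n/\kappa_n$ converges locally uniformly with all derivatives. The limit has spectrum in $\{\pm\nu\}$, and its modulus attains its maximum $1$ at the origin. Thus
\begin{equation}\label{cos}
\kappa_n\to\infty,\qquad\xi_n/\kappa_n\to\xi_\infty,\qquad\xi_\infty(t)=\pm\cos\nu t .
\end{equation}
For each $n$, apply Lemma \ref{lem:limit} with $\xi=\xi_*=\xi_n$. Call the resulting objects $Q_n,\sigma_n,\sigma_n'$. Pass to a subsequence with $Q_n\to Q_\infty$ weakly, and let $\sigma,\sigma'\in\mathfrak S$ be cluster points of $\sigma_n,\sigma_n'$. By \eqref{joint},
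\begin{equation}\label{01}
Q_\infty\geq0,\qquad\sigma(Q_\infty)=0,\qquad\sigma'(Q_\infty)=1 .
\end{equation}

\emph{Step 2: the rotating frame.} Write $H_\s=\sum_\delta H_\delta$ with $[G,H_\delta]=\delta H_\delta$. The sum is finite, and $H_\delta^*=H_{-\delta}$. Put $\Theta_n(t)=\int_0^t\xi_n$. For complex $v\in C_c^\infty(0,b)$ let
\[
K_n[v]=\e^{\i(\Theta_n+v)G}H_\s\e^{-\i(\Theta_n+v)G}=\sum_\delta\e^{\i\delta(\Theta_n+v)}H_\delta .
\]
Then $U_{K_n[v]}(t,0)=\e^{\i(\Theta_n+v)(t)G}U_{\xi_n+\dot v}(t,0)$. Consequently
\begin{equation}\label{gauge}
\M_{\xi_n}=\M_{K_n[0]},\qquad T_{\xi_n}(\dot v)=U_{K_n[0]}(b,0)^*U_{K_n[v]}(b,0).
\end{equation}
The same transformation shows that, for any real drive $\xi$, the propagators of $\xi+\dot v(\cdot-r)$ between any two times are bounded by a constant depending only on $b$ and $\|v\|_\infty$.

By \eqref{cos} and integration by parts away from the zeros of $\xi_\infty$, we have $\e^{\i x\Theta_n}\rightharpoonup0$ for all real $x\neq0$. Thus $K_n[0]\rightharpoonup H_0$, the component $\delta=0$ of $H_\s$. Lemma \ref{lem:closed} gives $Q_\infty\in\M_{H_0}$.

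\medskip
\emph{Step 3: emission of hard photons.} Fix nonzero numbers $\delta_1,\dots,\delta_m$. Choose $b$ and successive disjoint closed intervals $I_1,\dots,I_m\subset(0,b)$ such that $\delta_k\xi_\infty<0$ on $I_k$. For smooth $\varphi_k$ supported in $I_k$, put
\[
v_n=\sum_{k=1}^m\varphi_k\,\e^{-\i\delta_k\Theta_n}.
\]
For $u\le1$ and large $n$, the phase $-tu-\delta_k\Theta_n(t)$ has derivative at least $c(\kappa_n+|u|)$ on $I_k$, with $c>0$. Its higher derivatives are $O(\kappa_n)$. Repeated integration by parts shows that $\int\e^{-\i tu}\dot v_n(t)\d t$ and its $u$-derivative are $O((\kappa_n+|u|)^{-2})$ for $u\le1$. Multiply this Fourier transform by a smooth function equal to $0$ for $u\le0$ and to $1$ for $u\geq1$. We obtain $h_n\in H^1_+$ with $\|h_n-\dot v_n\|_1\to0$.

By the uniform bound on propagators in Step 2 and the Dyson series,
\[
\big\|T_{\xi_n}(h_n(\cdot-r))-T_{\xi_n}(\dot v_n(\cdot-r))\big\|\le c\|h_n-\dot v_n\|_1 ,
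\]
uniformly in $n$ and $r$. Lemma \ref{lem:emission} and \eqref{limit}, applied at fixed $n$, now give
\begin{equation}\label{small}
\sigma_n\big(T_{\xi_n}(\dot v_n)^*Q_nT_{\xi_n}(\dot v_n)\big)\le c\|h_n-\dot v_n\|_1^2\longrightarrow0 .
\end{equation}
The operators in \eqref{small} lie in a fixed $\cL_M$, by \eqref{gauge} and \eqref{examples}. Expanding $\e^{\i\delta v_n}$ in its power series, we find
\[
K_n[v_n]\rightharpoonup K_\varphi=H_0+\sum_{k=1}^m\sum_{l\geq1}\frac{(\i l\delta_k\varphi_k)^l}{l!}H_{l\delta_k}.
\]
So $T_{\xi_n}(\dot v_n)$ converges strongly to $Y=U_{H_0}(b,0)^*U_{K_\varphi}(b,0)$. By \eqref{joint},
\begin{equation}\label{null}
\sigma(Y^*Q_\infty Y)=0 .
\end{equation}

The bounded operators $Y$ satisfying \eqref{null} form a norm closed subspace. Replace $\varphi_k$ by $\lambda_k\varphi_k$ and take the coefficient of $\lambda_1\cdots\lambda_m$. We see that this subspace contains the integral, against $\prod_k\varphi_k(t_k)$, of
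\begin{equation}\label{word}
H_{\delta_m}(t_m)\cdots H_{\delta_1}(t_1),\qquad H_\delta(t)=U_{H_0}(t,0)^*H_\delta U_{H_0}(t,0).
\end{equation}
Let the $\varphi_k$ be probability densities tending to point masses. Then $Y^*Q_\infty Y$ converges weakly and stays in a fixed $\cL_M$. Hence \eqref{null} holds for the products \eqref{word} themselves, whenever $t_k\in I_k$.

\medskip
\emph{Step 4: the limiting model.} Since $[H_0,G]=0$, the limiting model is solvable. By (A1), $g/\varepsilon\in\mathfrak h$. Let $E_x$ be the spectral projections of $G$, and put $V=\sum_xE_x\otimes W(\i xg/\varepsilon)$. Then
\begin{gather*}
V^*\big(H_0+H_{\rm R}+G\otimes\Phi(g)\big)V=\widetilde H+H_{\rm R},\qquad\widetilde H=H_0-\tfrac12\av{g,g/\varepsilon}G^2,\\
V^*H_\delta V=H_\delta\otimes W(-\i\delta g/\varepsilon),\qquad W^\out_{H_0}(f)=VW(f)V^* .
\end{gather*}
The last identity follows from the Riemann--Lebesgue lemma. The Fock representation is irreducible, so $Q_\infty=V(Q_\s\otimes1)V^*$ for a matrix $Q_\s\geq0$. By \eqref{01}, $Q_\s\neq0$.

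The product \eqref{word} has the form $V(B\otimes\text{unitary})V^*$, where
\[
B=\widetilde H_{\delta_m}(t_m)\cdots\widetilde H_{\delta_1}(t_1),\qquad\widetilde H_\delta(t)=\e^{\i t\widetilde H}H_\delta\e^{-\i t\widetilde H}.
\]
Let $\phi\neq0$ be a vector in the range of the density matrix of the state $A\mapsto\sigma(V(A\otimes1)V^*)$ on $M_N$. Then \eqref{null} gives $Q_\s B\phi=0$ for $t_k\in I_k$. By analyticity this holds for all real $t_k$. Also $Q_\s\phi=0$, by \eqref{01}. Neither $Q_\s$ nor $\phi$ depends on $m$ or on the $\delta_k$. Therefore
\[
Q_\s\,\mathcal A\,\phi=0,
\]
where $\mathcal A$ is the unital $*$-algebra generated by all $\widetilde H_\delta(t)$ with $\delta\neq0$, $t\in\R$. We reach a contradiction by showing that $\mathcal A=M_N$.

Conjugation with $\e^{\i t\widetilde H}$ and conjugation with $\e^{\i tG}$ are commuting flows. They preserve $\mathcal A$ and hence its commutant $\mathcal A'$. An element of $\mathcal A'$ fixed by both flows commutes with $G$ and with all $H_\delta$, including $H_0$. By (A2) it is a scalar. A continuous flow fixes the finitely many minimal central projections of $\mathcal A'$, so $\mathcal A'$ is a full matrix algebra. The two flows on it are then generated by traceless Hermitian elements $A_1,A_2\in\mathcal A'$. Their commutator is central and traceless, hence zero. So $A_1$ and $A_2$ are fixed by both flows and must vanish. Thus all of $\mathcal A'$ is fixed, $\mathcal A'=\C$, and $\mathcal A=M_N$. \hfill$\Box$

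\subsection{Proof of Theorem \ref{thm:steady}}

For (1) and (2) it suffices to take $A=B\otimes W(f^0)$. Its evolved versions lie in $\cL_{\|A\|}$ by \eqref{examples}.

\medskip
(1) Choose $r_k\to-\infty$ such that $\tau_{r_k}\xi$ converges to a persistent drive. Put $X_k=U_\xi(0,r_k)^*AU_\xi(0,r_k)$. By Lemma \ref{lem:closed} and Theorem \ref{thm:main}, a subsequence converges weakly to a scalar $z$. Along it $\|\widehat X_k-z\|\to0$. For fixed $k$, the operators $U_{\xi_n}(0,r_k)^*AU_{\xi_n}(0,r_k)$ converge weakly to $X_k$. Lemma \ref{lem:loc}(a) and (c), on the interval $[s_n,r_k]$, give
\[
\limsup_n\big|\Tr\big(\varrho\,U_{\xi_n}(0,s_n)^*AU_{\xi_n}(0,s_n)\big)-z\big|\le\|\widehat X_k-z\| .
\]
Let $k\to\infty$ and put $\av A_\xi=z$. This defines a state, being a pointwise limit of states. Continuity in $\xi$ follows by letting $s_n\to-\infty$ sufficiently fast.

\medskip
(2) Let $X_t=U_\xi(t,0)^*AU_\xi(t,0)$ and $z_t=\Tr\varrho X_t$. All weak limit points of $X_t$ are scalars, so $X_t-z_t\to0$ weakly. By (1), $\av A_{\tau_t\xi}$ is the limit of $\Tr X_tU_\xi(0,s)\varrho U_\xi(0,s)^*$ as $s\to-\infty$. Lemma \ref{lem:loc} gives $|\av A_{\tau_t\xi}-z_t|\le\|\widehat X_t-z_t\|\to0$.

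\medskip
(3) Take $f^0=0$, and let $\cX$ be the compact closure of the translates of $\xi$. For a drive in $\cX$ and matrix valued functionals $F,F'$, write
\[
(F,F')_a^b=\Tr\T_a^b[F\e^SF'] .
\]
Here the matrix in $F$ is the final observable, and the matrix in $F'$ is the initial operator, measured in the trace norm. By \eqref{FV}, $|(F,F')_a^b|\le\|F\|\|F'\|$. Call $F'$ \emph{null} if $(1,F')_a^b=0$ for $b$ beyond its support. Let $\vartheta(t)$ be the supremum of $|(F,F')_a^b|$ over all drives in $\cX$, all $a\le0$ and $b\ge t$, all $F$ supported in $[t,b]$ and all null $F'$ supported in $[a,0]$, with $\|F\|,\|F'\|\le1$.

First, $\vartheta(t)\to0$. To see this, let $X\in\cL_1$ be the observable obtained by evolving $F$ back to time $0$. By Lemma \ref{lem:loc}(b) with $f=0$,
\[
|(F,F')_a^b|\le\inf_{z\in\C}\|\widehat X-z\| .
\]
Moreover $X=U(t,0)^*YU(t,0)$ with $Y\in\cL_1$, so $\|[Y,W(f_{-t})]\|\le|f_{-t}|_*\to0$. By compactness of $\cX$, Lemma \ref{lem:closed} and Theorem \ref{thm:main}, all weak limit points of such $X$ as $t\to\infty$ are scalars. Now apply Lemma \ref{lem:loc}(a).

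Next we cut the evolution at a time $r$ between the supports of $F'$ and $F$. Let $\Gamma$ be the part of $S$ with one time on each side of $r$. Let $\Gamma_t$ be its restriction to $[r-t,r+t]$. By \eqref{Cdecay}, $\|\Gamma\|\le c$ and $\|\e^\Gamma-\e^{\Gamma_t}\|\le ct^{-\gamma}$. Splitting monomials at $r$ identifies $\F$ with the projective tensor product of the algebras of earlier and later functionals. Apply \eqref{FV} and \eqref{unit} on each side of $r$. For $\|F\|,\|F'\|\le1$ we get
\begin{equation}\label{cut}
(F,F')_a^b=(F,F'')_r^b+O(t^{-\gamma}).
\end{equation}
Here $F''$ is obtained from $\e^{\Gamma_t}F'$ by applying $\T_a^r[\,\cdot\,\e^S]$ to the insertions before $r$. It does not depend on $F$, it is supported in $[r,r+t]$, and $\|F''\|\le c$.

Take $F,F'$ as in the definition of $\vartheta(4t)$, and take $r=2t$. The earlier insertions of $\Gamma_t$ lie in $[t,2t]$, so $\|F''\|\le c\,\vartheta(t)$. By \eqref{cut} with $F=1$, subtracting a constant matrix of size $O(t^{-\gamma})$ makes $F''$ null. Its support is at distance at least $t$ from that of $F$. Hence
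\[
\vartheta(4t)\le c\,\vartheta(t)^2+ct^{-\gamma}.
\]
For large $t$ we have $c\,\vartheta(t)\le4^{-\gamma}/2$, and so $(4t)^\gamma\vartheta(4t)\le\frac12t^\gamma\vartheta(t)+c$. Thus $\vartheta(t)=O(t^{-\gamma})$.

Finally take $\|B\|\le1$, and apply \eqref{cut} to $(B,\varrho_\s)_a^t$ with the cut at $r=0$ and width $t/2$. Then $F''-\varrho_\s$ is null up to $O(t^{-\gamma})$, and therefore
\[
|(B,\varrho_\s)_a^t-(B,\varrho_\s)_0^t|\le c\,\vartheta(t/2)+ct^{-\gamma}.
\]
The second term on the left is $\Tr(\varrho(t)B)$. The first tends to $\av B_{\tau_t\xi}$ as $a\to-\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:modes}}

If $\xi_\theta\not\equiv0$, it is persistent. It depends continuously on $\theta$, and $\tau_t\xi_\theta$ is the drive with phases $\theta_j-t|k_j|$. Apply Theorem \ref{thm:steady}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:random}}

(1) By \eqref{var}, the covariance of the drive is
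\[
{\mathbb E}[\xi(t)\xi(s)]=\int\rho\,\Big(|g|^2\cos((t-s)\varepsilon)+\Re\{\widehat\mu(2)g^2\e^{\i(t+s)\varepsilon}\}\Big)\d k .
\]
Let ${\mathbb P}_0$ be its law for uniform phases, for which $\widehat\mu(2)=0$. The variances of $\xi(t)$ and $\dot\xi(t)$ are bounded, so the laws of the translates are tight. By the Riemann--Lebesgue lemma, as $|r|\to\infty$ the pair $(\xi,\tau_r\xi)$ converges in law to a pair of independent processes, the second having law ${\mathbb P}_0$. The first marginal is fixed. Hence, for every Borel set $\mathcal E$ and every open set $\mathcal O$ of drives,
\[
\liminf_{|r|\to\infty}{\mathbb P}(\xi\in\mathcal E,\ \tau_r\xi\in\mathcal O)\geq{\mathbb P}(\xi\in\mathcal E)\,{\mathbb P}_0(\mathcal O).
\]
Take for $\mathcal E$ the set of drives with $\tau_n\xi\notin\mathcal O$ for all integers $n\geq n_0$. If ${\mathbb P}_0(\mathcal O)>0$, this set has probability zero. So $\mathcal O$ is almost surely visited at arbitrarily large times, and likewise at arbitrarily large negative times.

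The support of ${\mathbb P}_0$ is the closure of its Cameron--Martin space \cite[Theorem 3.6.1]{Bogachev}. This space contains the functions $\int\rho|g|^2\varphi(\varepsilon)\cos(t\varepsilon)\d k$ for all bounded real $\varphi$. Let $\nu>0$ be in the support of the image of the measure $\rho|g|^2\d k$ under $\varepsilon$. Concentrating $\varphi$ near $\nu$ shows that $\cos\nu t$ belongs to the support of ${\mathbb P}_0$. Let $\mathcal O$ run through a countable neighbourhood base of this function. Almost surely, the persistent drive $\cos\nu t$ is a limit point of the translates of $\xi_\omega$ at both ends.

\medskip
(2) By the same covariance computation, $(\tau_t\xi_\omega,\Re\chi_\omega(f_t))$ converges in law to $(\xi_\omega,\Re\chi_\omega(f))$ taken with uniform phases. Along any sequence $t_n\to\infty$, Skorokhod's theorem realizes this as almost sure convergence. The limiting drive is almost surely effective at $-\infty$, and $U_\xi(t,0)=U_{\tau_t\xi}(0,-t)$. Theorem \ref{thm:steady}(1) gives the convergence of \eqref{expect}. These variables are bounded by $\|A\|$, so their expectations converge as well. \hfill$\Box$

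\end{document}
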